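\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Pair Energies and Multiplicative Anomalies\\ in a Charged Bose Gas}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $\zeta$-function regularised free energy of a charged Bose gas depends on how its fluctuation operator is factorised. I evaluate it exactly for every grouping of the linear factors, in any dimension and on any smooth compact space, with or without a boundary. Each determinant is the usual thermal sum plus a weighted sum of Casimir energies, one for every pair made of a forward and a backward propagating factor. The three familiar four-dimensional answers are the ends and the midpoint of an interval, and a conjecture of Elizalde et al.\ follows. In even space-time dimensions, and in odd ones when there is a boundary, a factorisation gives the standard thermodynamics if and only if all its pairs are neutral. Otherwise the result is not the free energy of any quantum system. This test is read off the operators and needs no second regularisation scheme. I also extend it to products of non-commuting operators.
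\end{abstract}

\section{Introduction}

One-loop vacuum energies are logarithms of determinants. When these are defined by $\zeta$-functions, the multiplicative anomaly
\begin{equation}
a(A,B):=\ln\det(AB)-\ln\det A-\ln\det B
\end{equation}
can be non-zero \cite{Wo,KV,EVZ}. Formally equivalent ways of writing a path integral then give different numbers.

The free charged Bose gas is the standard test of whether this matters. Its quartic fluctuation operator has two well known factorisations, $A=K_+K_-=L_+L_-$. In four flat dimensions, at mass $m$, chemical potential $\mu$ and volume $V$, the three resulting free energies satisfy
\begin{equation}\label{known}
F_A=F_K+Y,\qquad F_L=F_K+2Y,\qquad
Y=\frac{V\mu^2}{16\pi^2}\Bigl(m^2-\frac{\mu^2}{3}\Bigr).
\end{equation}
The extra terms were found by Elizalde, Filippi, Vanzo and Zerbini \cite{EFVZ}. They also conjectured that $a(K_+,K_-)=-a(L_+,L_-)$ in all even dimensions, having checked it in two and four. Dowker \cite{Do98} questioned the step leading to $A$. McKenzie-Smith and Toms \cite{MT98,MT} selected $F_K$ by comparison with canonical methods and attributed the extra terms to operator ordering. In \cite{MT} they asked for an {\em a priori} way of telling which factorisations are safe. Evans \cite{Ev} put all these calculations in a consistent form and traced the differences to a $\mu$-dependent regulator, rather than to ordering. He concluded that the right answer can hardly be recognised without the help of another scheme, such as dimensional regularisation.

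Two later developments are close to the present work. Castillo-Garate, Friedman and M\u{a}ntoiu \cite{CFM} showed that the anomaly of several commuting elliptic pseudo-differential operators is a weighted sum of two-operator anomalies (see also \cite{Do14}). Aros, Bugini, D\'{\i}az and Z\'u\~niga \cite{ABDZ} used Feynman parameters and the explicit spectra of round spheres to find that on $S^1\times S^d$ the anomaly between two linear factors equals a Casimir energy. They combined this with the pairwise rule to treat products of shifted Laplacians. Those results are special cases of the formula below, and I follow them in using Feynman parameters.

I will do two things. The first is to derive an exact formula, (\ref{pair}), for the determinant of a general product of linear factors. It needs no explicit spectrum, allows boundaries, and covers factors to which Wodzicki's residue formula does not apply. The second is to use it to answer the question of \cite{MT} with a necessary and sufficient condition. Sufficiency is close to the familiar argument that $\mu$ can be shifted out of a zero temperature energy integral \cite{Ev,MRS}. What is new is that the condition is also necessary, and that when it fails no Hamiltonian at all reproduces the result.

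Section 2 sets out the formal expressions and section 3 gives their regularised values. These are compared with the literature in section 4, and section 5 deals with the physics. The longer derivations are collected in the appendix.

\section{Formal expressions}

Space is a smooth compact Riemannian manifold $\Sigma$ of dimension $d\geq1$ and volume $V$, and $D=d+1$. If $\Sigma$ has a boundary, I impose Dirichlet conditions on all of it or Robin conditions on all of it. The operator
\begin{equation}
\omega^2=-\nabla^2+m^2+\xi R,
\end{equation}
to which a smooth potential may be added, has eigenvalues $\omega_n^2>0$. The label $n$ will usually be dropped. The Matsubara energies are $k\in(2\pi/\beta)\mathbb Z$, and $|\mu|<\min_n\omega_n$. Throughout, $F$ is the total free energy.

\subsection{Path integral forms}

The Gaussian integral gives formally $F=(2\beta)^{-1}\ln\det A$, where
\begin{equation}
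A=K_+K_-=L_+L_-,\qquad K_\pm=(k\pm i\mu)^2+\omega^2,\qquad L_\pm=k^2+(\omega\pm\mu)^2 .
\end{equation}
Both factorisations group the same four linear factors,
\begin{equation}\label{four}
A=(\omega-\mu+ik)(\omega+\mu+ik)(\omega-\mu-ik)(\omega+\mu-ik).
\end{equation}
I call $\eps+ik$ a {\em forward} factor and $\eps-ik$ a {\em backward} one, after the direction in Euclidean time in which their inverses propagate. If $\eps=\omega-q\mu$, the factor has charge $q$. The general product is
\begin{equation}\label{Pdef}
P=\prod_a(\eps_a+ik)^{x_a}\prod_b(\eps'_b-ik)^{y_b},\qquad
x:=\sum_a x_a,\quad y:=\sum_b y_b .
\end{equation}
A {\em pair} is one forward and one backward factor from the same $P$, and its charge is the sum of their charges. I call $P$ {\em balanced} if $x=y$, as it is for $K_\pm$, $L_\pm$ and $A$.

A {\em factorisation} is a finite list of products $P_r$ of the form (\ref{Pdef}), with positive real exponents, such that the exponents of each linear factor of $A$ add up to one. Its free energy is
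\begin{equation}\label{Fdef}
F:=\frac1{2\beta}\sum_r\ln\det P_r .
\end{equation}
The same definitions serve for several fields with masses $m_i$ and charges $q_i$. Then $A$ has four linear factors for each field, with energies $\omega_i\mp q_i\mu>0$, and each $\omega_i^2-\omega^2$ is a constant.

\subsection{Canonical forms}

The normal ordered Hamiltonian and charge give the finite expression
\begin{equation}
F_\beta=\frac1\beta\sum_\pm\sum_n\ln\bigl(1-e^{-\beta(\omega\pm\mu)}\bigr),
\end{equation}
summed over the fields if there are several. To avoid assuming that this is the right answer, I use a much weaker notion. A free energy is {\em of Gibbs form} if
\begin{equation}\label{gibbs}
e^{-\beta F}=\int e^{-\beta(E-\mu Q)}\,d\rho(E,Q)
\end{equation}
for all large $\beta$ and all $\mu$ near zero, with a positive measure $\rho$ independent of $\beta$ and $\mu$. Any trace $\Tr e^{-\beta(\widehat H-\mu\widehat Q)}$ with commuting self-adjoint $\widehat H$ and $\widehat Q$ has this form, whatever the Hilbert space or the operator ordering.

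\section{Regularised results}

\subsection{Spatial $\zeta$-function results}

The heat trace has the expansion $\sum_ne^{-t\omega^2}\sim\sum_{l\geq0}c_l\,t^{(l-d)/2}$ as $t\to0$, with
\begin{equation}\label{heat}
c_0=\frac{V}{(4\pi)^{d/2}},\qquad c_1=\mp\frac{|\partial\Sigma|}{4(4\pi)^{(d-1)/2}} .
\end{equation}
The upper sign is for Dirichlet conditions, and all odd $c_l$ vanish if there is no boundary \cite{Va}. Hence $\zeta_\omega(z)=\sum_n\omega^{-z}$ has at most simple poles, at integers $j\leq d$, with residues
\begin{equation}\label{rj}
r_j=\frac{2c_{d-j}}{\Gamma(j/2)} .
\end{equation}
In particular $r_0=0$ and $r_d>0$. I set $r_j=0$ for $j>d$.

Let a sequence $g_n$ have an asymptotic expansion $g\sim\sum_{j\geq-1}g^{(j)}\omega^{-j}$. Two linear functionals of $g$ are defined by analytic continuation in $\sigma$:
\begin{equation}\label{trdef}
\sum_ng\,(\omega/\bar M)^{-\sigma}=\frac{\res g}{\sigma}+\tr g+O(\sigma),\qquad
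\res g=\sum_jg^{(j)}r_j .
\end{equation}
Here $\bar M$ is a renormalisation scale. By a {\em mode energy} I mean a positive sequence $\eps$ with such an expansion and with $\eps^{(-1)}>0$. Its Casimir energy $\cE(\eps)$ is regulated by $\eps$ itself,
\begin{equation}\label{Edef}
\sum_n\eps\,(\eps/\bar M)^{-\sigma}=\frac{\res\eps}{\sigma}+\cE(\eps)+O(\sigma).
\end{equation}
Appendix \ref{appsum} shows that
\begin{equation}\label{Eres}
\cE(\eps)=\tr\eps-\res\bigl[\eps\ln(\eps/\omega)\bigr].
\end{equation}
The last term accounts for every failure of linearity in such sums. It is an instance of the known rule for changing the regulator in a trace \cite{CDP}. Since
$(\omega-\nu)\ln(1-\nu/\omega)=-\nu+\sum_{j\geq2}\nu^j\omega^{1-j}/(j(j-1))$,
a constant shift gives
\begin{equation}\label{shift}
\cE(\omega-\nu)=\cE(\omega)-\nu\,\zeta_\omega(0)-\sum_{j=2}^{D}\frac{r_{j-1}\,\nu^j}{j(j-1)} .
\end{equation}

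\subsection{Space-time $\zeta$-function results}

For the product (\ref{Pdef}) I define $\ln\det P:=-\zeta_P'(0)$, where
\begin{equation}\label{zetaP}
\zeta_P(s)=M^{(x+y)s}\sum_{n,k}\prod_a(\eps_a+ik)^{-x_as}\prod_b(\eps'_b-ik)^{-y_bs}
\end{equation}
and each power takes its principal value. For $K_\pm$, $L_\pm$ and $A$ this is the usual definition, and it is the minimally subtracted form of the one in \cite{Ev}.

The central result is the following. Let the $\eps_a$ and $\eps'_b$ be any mode energies. Let the exponents be real, of either sign, with $x>0$ and $y>0$. Then $\zeta_P$ is regular at $s=0$ and, with $\bar M=eM/2$,
\begin{equation}\label{pair}
\boxed{\;
\begin{aligned}
\ln\det P={}&\sum_ax_a\sum_n\ln\bigl(1-e^{-\beta\eps_a}\bigr)
+\sum_by_b\sum_n\ln\bigl(1-e^{-\beta\eps'_b}\bigr)\\
&+2\beta\sum_{a,b}\frac{x_ay_b}{x+y}\;\cE\Bigl(\frac{\eps_a+\eps'_b}{2}\Bigr).
\end{aligned}\;}
\end{equation}
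If $P$ has only forward factors (with $x>0$), or only backward ones (with $y>0$), the same formula holds with the empty sums left out. The derivation is in appendices \ref{appfeyn} and \ref{apppair}.

Thus the thermal term is additive over the linear factors, while the vacuum term is a sum over pairs. A change of factorisation changes the answer because it changes which linear factors are paired.

\subsection{Free Bose gas results}

For a single field, (\ref{Fdef}) and (\ref{pair}) give
\begin{equation}\label{theta}
F=F_\beta+\theta_0\,\cE(\omega)+\theta_+\,\cE(\omega-\mu)+\theta_-\,\cE(\omega+\mu).
\end{equation}
Here $\theta_0$ and $\theta_\pm$ are the sums of the weights $x_ay_b/(x+y)$ over all pairs of charge $0$ and $\pm2$ respectively. Table \ref{tab} lists them for the fifteen ways of grouping the factors in (\ref{four}).

\begin{table}[htb]
\centering
\begin{tabular}{l|c|c|c|c}
Factors & Number & $\theta_0$ & $(\theta_+,\theta_-)$ & Pairs neutral\\ \hline\hline
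$K_+,\ K_-$ & 1 & $1$ & $(0,0)$ & yes\\
$A$ & 1 & $1/2$ & $(1/4,1/4)$ & no\\
$L_+,\ L_-$ & 1 & $0$ & $(1/2,1/2)$ & no\\ \hline
none contains a pair & 4 & $0$ & $(0,0)$ & yes\\
one $K$, two linear & 2 & $1/2$ & $(0,0)$ & yes\\
one $L$, two linear & 2 & $0$ & $(1/2,0)$ or $(0,1/2)$ & no\\
one cubic, one linear & 4 & $1/3$ & $(1/3,0)$ or $(0,1/3)$ & no
\end{tabular}
\caption{Weights in (\ref{theta}) for all factorisations with integer exponents. They are the same in every dimension and geometry. The first three rows are balanced.}
\label{tab}
\end{table}

Now allow real exponents, and suppose that every $P_r$ is balanced. Summing $x_ay_b/(2x)$ over $b$ gives $x_a/2$, and summing this over $r$ gives $1/2$. The same holds for each backward factor. The total weights therefore form a non-negative $2\times2$ matrix whose rows and columns all add to $1/2$. This forces $\theta_\pm=\alpha/4$ and $\theta_0=1-\alpha/2$ for a single number $\alpha$, so
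\begin{equation}\label{interval}
F=F_K+\alpha Y,\qquad 0\leq\alpha\leq2,\qquad F_K=F_\beta+\cE(\omega),
\end{equation}
where by (\ref{shift})
\begin{equation}\label{Ygen}
Y:=\tfrac14\bigl[\cE(\omega+\mu)+\cE(\omega-\mu)-2\cE(\omega)\bigr]
=-\frac12\sum_{\substack{2\leq j\leq D\\ j\ \rm even}}\frac{r_{j-1}\,\mu^j}{j(j-1)} .
\end{equation}
The forms $K$, $A$ and $L$ have $\alpha=0$, $1$ and $2$. Every value in between is reached by the list $K_\pm^{1-\alpha/2}$, $L_\pm^{\alpha/2}$.

\section{Comparison with earlier results}

\subsection{Flat space}

On a flat torus with $D=4$ one has $r_3=V/(2\pi^2)$ and $r_1=-m^2V/(4\pi^2)$, and (\ref{interval}) reduces to (\ref{known}). In any dimension and on any $\Sigma$, (\ref{interval}) gives
\begin{equation}\label{conj}
a(K_+,K_-)=-a(L_+,L_-)=2\beta Y .
\end{equation}
This proves the conjecture in equation (93) of \cite{EFVZ}, and extends it to curved spaces with boundary. The scale relation $\bar M=eM/2$, found by Evans \cite{Ev} when he matched spatial sums to the $K$ and $L$ forms, also holds in general.

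A stiffer test is the form $C$ of \cite{MT98}, obtained by integrating over the two real fields one after the other. Its factors are $k^2+\eta^2$ and $A/(k^2+\eta^2)$, with $\eta^2=\omega^2-\mu^2$, so it needs negative exponents. Equation (\ref{pair}) gives
\begin{equation}
F_C-F_K=\tfrac12\sum_\pm\cE(\omega\pm\mu)+\cE(\eta)-\sum_\pm\cE\Bigl(\frac{\omega+\eta\pm\mu}2\Bigr).
\end{equation}
Terms linear in the energies cancel, so each $\cE(w)$ may be replaced by $-\res h(w)$, where $h(w)=w\ln(w/\omega)-w+\omega$. Up to $O(\omega^{-4})$,
\begin{gather*}
\sum_\pm h(\omega\pm\mu)=\frac{\mu^2}{\omega}+\frac{\mu^4}{6\omega^3},\qquad
h(\eta)=\frac{\mu^4}{8\omega^3},\\
\sum_\pm h\Bigl(\frac{\omega+\eta\pm\mu}2\Bigr)=\frac{\mu^2}{4\omega}+\frac{13\mu^4}{96\omega^3}.
\end{gather*}
Hence $F_C-F_K=V\mu^2(m^2-\tfrac7{12}\mu^2)/(16\pi^2)$ at all temperatures. This agrees with the difference between the high temperature expansions (3.49) and (3.40) of \cite{MT98}.

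\subsection{Curved space and boundaries}

With one linear factor of each kind, (\ref{pair}) says that
\begin{equation}\label{lin}
a(\eps+ik,\eps'-ik)=\beta\,\cE\bigl((\eps+\eps')/2\bigr).
\end{equation}
So the equality of anomaly and Casimir energy found on spheres in \cite{ABDZ} holds on every $\Sigma$. A Casimir energy is not a local quantity, but there is no conflict with Wodzicki's formula, because $\omega\pm ik$ is not a classical pseudo-differential operator on $S^1\times\Sigma$.

For a conformal scalar on the unit $S^3$, the level $\omega=1,2,\dots$ has degeneracy $\omega^2$. The only non-zero residue is $r_3=1$, and $2Y=-\mu^4/12$. On $S^5$ the degeneracy is $\omega^2(\omega^2-1)/12$, and $2Y=\mu^4(5-2\mu^2)/720$. Inserted in (\ref{conj}), both agree with \cite{ABDZ}.

These examples also limit the suggestion in \cite{Ev} that all anomalies can be treated as $\mu$-dependent shifts of the renormalisation scale. In (\ref{interval}) one has $\partial F/\partial\ln M=r_{-1}$. On these spheres $r_{-1}=0$ while $Y\neq0$, so no choice of scales reconciles the answers.

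Boundaries enter through the heat coefficients. For $D=4$ with Dirichlet conditions \cite{Va},
\[
(4\pi)^{3/2}c_2=\int_\Sigma\bigl(\tfrac16R-\xi R-m^2\bigr)+\tfrac13\int_{\partial\Sigma}\kappa ,
\]
where $\kappa$ is the trace of the extrinsic curvature, positive for a ball. Then
\begin{equation}
Y=\frac{\mu^2}{16\pi^2}\Bigl[\int_\Sigma\Bigl(m^2+(\xi-\tfrac16)R-\frac{\mu^2}3\Bigr)-\frac13\int_{\partial\Sigma}\kappa\Bigr].
\end{equation}
In odd $D$, $Y$ vanishes on a closed space but not in a container. For $D=3$, a Dirichlet wall of length $\ell$ gives $Y=\ell\mu^2/(16\pi)$.

\section{The physics of the factorisations}

\subsection{Which answers can come from a Hamiltonian}\label{secgibbs}

Every factorisation of the free gas gives $F=F_\beta+F_0(\mu)$, with $F_0$ smooth and independent of $\beta$. Such an $F$ is of Gibbs form if and only if $F_0=E_0-\mu Q_0$ for constants $E_0$ and $Q_0$.

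If $F_0$ has this form, add $E_0$ and $Q_0$ to the normal ordered operators. For the converse, assume (\ref{gibbs}). Since $\beta F_\beta\to0$ as $\beta\to\infty$,
\begin{equation}\label{lim}
\lim_{\beta\to\infty}\int e^{-\beta(E-\mu Q-F_0(\mu))}\,d\rho=1 .
\end{equation}
The open half-plane $E-\mu Q<F_0(\mu)$ has measure zero, or else this integral would diverge. Every point in the support of $\rho$ therefore satisfies
\begin{equation}\label{supp}
E-\mu'Q-F_0(\mu')\geq0\qquad\mbox{for all $\mu'$ near zero.}
\end{equation}
By dominated convergence, (\ref{lim}) now says that the line $E-\mu Q=F_0(\mu)$ has measure one. At a point of the support on this line, the left side of (\ref{supp}) has a minimum at $\mu'=\mu$, so $Q=-F_0'(\mu)$. Thus for each $\mu$ there is a unit mass at the point
\[
(E,Q)=\bigl(F_0(\mu)-\mu F_0'(\mu),\,-F_0'(\mu)\bigr).
\]
If $F_0'$ were not constant, a bounded region would contain infinitely many unit masses and (\ref{gibbs}) would diverge. This proves the claim.

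In particular, a non-zero $Y$ cannot be produced by reordering the charge operator, as was proposed in \cite{MT}. Evans \cite{Ev} argued this by comparing particular orderings. The argument above excludes every ordering, and every other choice of $\widehat H$ and $\widehat Q$ as well.

\subsection{An {\em a priori} criterion}\label{seccrit}

Take any number of free fields. Suppose that $D$ is even, or that $D$ is odd and $\Sigma$ has a boundary. For any factorisation, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The free energy (\ref{Fdef}) is of Gibbs form.
\item[(b)] $F-F_\beta$ is independent of $\beta$ and $\mu$.
\item[(c)] Every pair is neutral. In other words, each $P_r$ that contains a pair involves $k$ and $\mu$ only through a single combination $k+iq_r\mu$.
\end{enumerate}
The two versions of (c) agree because neutrality of all pairs in $P_r$ means that its forward factors share one charge $q_r$ and its backward factors have charge $-q_r$. Its linear factors are then all of the form $\omega_i\pm i(k+iq_r\mu)$.

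To prove the equivalence, label the pairs in all the $P_r$ by $p$, and let $\theta_p>0$ and $q_p$ be their weights and charges. By (\ref{pair}),
\begin{equation}
F_0(\mu)=\sum_p\theta_p\,\cE(\bar\omega_p-q_p\mu/2),
\end{equation}
where $\bar\omega_p$ is the mean of two of the $\omega_i$. Hence (c) implies (b), and (b) implies (a) by section \ref{secgibbs}.

For the remaining step, (\ref{Eres}) shows that $\cE(\bar\omega_p-\nu)$ is an affine function of $\nu$ plus
\begin{equation}\label{poly}
-\sum_{j=2}^{D}\frac{\nu^j}{j(j-1)}\res\bar\omega_p^{\,1-j}.
\end{equation}
Let $J$ be the largest even integer not exceeding $D$. Since $\bar\omega_p/\omega=1+O(\omega^{-2})$, one has $\res\bar\omega_p^{\,1-J}=r_{J-1}$ for every pair. The coefficient of $\mu^J$ in the polynomial $F_0$ is therefore
\begin{equation}\label{top}
-\frac{r_{J-1}}{J(J-1)}\sum_p\theta_p\Bigl(\frac{q_p}{2}\Bigr)^{J}.
\end{equation}
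By (\ref{heat}) and (\ref{rj}), $r_{J-1}$ is a non-zero multiple of the volume when $D$ is even, and of the boundary area when $D$ is odd. If (a) holds, $F_0$ is affine and (\ref{top}) vanishes. No term of the sum is negative, so every $q_p$ is zero. This is (c).

The assumption on $D$ and $\Sigma$ cannot be dropped. If $D$ is odd and $\Sigma$ is closed, then $r_j=0$ for odd $j$. As $\bar\omega_p/\omega$ is a series in $\omega^{-2}$, only odd powers occur in (\ref{poly}). Any factorisation that is symmetric under $\mu\to-\mu$ then satisfies (b), whether or not its pairs are neutral.

Condition (c) fixes the thermodynamics, and balance fixes the vacuum energy. For one field the two together give $F=F_K$, by (\ref{interval}). At the other extreme, the factors $(\omega\pm ik)^2-\mu^2$ contain no pairs, and they give exactly the normal ordered result $F_\beta$.

\subsection{Non-commuting operators}\label{secnc}

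Fields in different traps, or opposite charges in a magnetic field, have no common modes. The criterion still holds for products of their Klein-Gordon operators. Let $\Sigma$ be closed and $D$ even. Let $\omega_1^2,\dots,\omega_N^2$ be positive operators of Laplace type on functions, for the same metric but with arbitrary smooth scalar and vector potentials. Put $K_i=(k+iq_i\mu)^2+\omega_i^2$. Appendix \ref{appnc} shows that for small real $\mu$
\begin{equation}\label{nc}
{\rm Re}\Bigl[\ln\det(K_1\cdots K_N)-\sum_i\ln\det K_i\Bigr]=\beta\,\Pi(\mu),
\end{equation}
where $\Pi$ is a polynomial independent of $\beta$. It is constant if all the $q_i$ are equal, and in general
\begin{equation}\label{nctop}
\Pi(\mu)=-\frac{r_d\,\mu^D}{D(D-1)N}\sum_{i,j}\Bigl(\frac{q_i-q_j}{2}\Bigr)^{D}+\mbox{lower powers of $\mu$}.
\end{equation}
Each single $\ln\det K_i$ is given by (\ref{pair}) with $\omega=\omega_i$, and has no $\mu$ in its vacuum term. The leading coefficients (\ref{nctop}) from different products have the same sign, so they cannot cancel. Hence (a), (b) and (c) remain equivalent for ${\rm Re}\,F$ when each $P_r$ is such a product, with (c) saying that each $P_r$ contains a single charge.

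\subsection{A condensate at one loop}

Formula (\ref{pair}) also applies when the vacuum energy really does depend on $\mu$. Take $D=4$, a closed $\Sigma$, an interaction $\lambda|\Phi|^4$ and a constant background $\Phi$. Include $4\lambda|\Phi|^2$ in $\omega^2$ and put $\Delta=2\lambda|\Phi|^2$. The fluctuation operator is \cite{EFVZ}
\begin{equation}
K_+K_--\Delta^2=(k^2+E_+^2)(k^2+E_-^2),\qquad
E_\pm^2=\omega^2+\mu^2\pm\sqrt{4\mu^2\omega^2+\Delta^2}.
\end{equation}
Assume $\mu>0$ and $E_->0$ for all modes. (Omitting a Goldstone zero mode would change no $r_j$.) Then
\[
E_\pm=\omega\pm\mu\pm\frac{\Delta^2}{8\mu\omega^2}-\frac{\Delta^2}{8\omega^3}+O(\omega^{-4}).
\]
To this order the $\Delta^2$ terms cancel in $\sum_\pm E_\pm\ln(E_\pm/\omega)$. For $w=(E_++E_-)/2$ one finds $w\ln(w/\omega)=-\Delta^2/(8\omega^3)+O(\omega^{-4})$. The argument leading to (\ref{interval}) now gives, for every balanced factorisation,
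\begin{equation}
F=\frac1\beta\sum_\pm\sum_n\ln\bigl(1-e^{-\beta E_\pm}\bigr)+\tr w+\alpha Y
+\Bigl(1-\frac\alpha2\Bigr)\frac{V\Delta^2}{16\pi^2},
\end{equation}
with $0\leq\alpha\leq2$. The difference between $\alpha=1$ and $\alpha=2$ reproduces equation (87) of \cite{EFVZ}.

The term $\tr w$ is the zero-point sum with a regulator that does not involve $\mu$, and the last term is a finite shift of $\lambda$. So $\alpha=0$ is the only value that agrees with this $\mu$-independent regularisation. It is realised by the factors $(E_\mp+ik)(E_\pm-ik)$.

\section{Conclusions}

Firstly, the various $\zeta$-function free energies of the Bose gas are all cases of (\ref{pair}). The coefficients $0$, $1$ and $2$ in (\ref{known}) measure the weight of charged pairs, which is why they do not depend on the dimension or the geometry.

Secondly, the good factorisations can be recognised in advance. Under the conditions of sections \ref{seccrit} and \ref{secnc}, they are exactly those whose pairs are neutral. Errors from charged pairs cannot cancel, because their leading terms all have one sign.

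Thirdly, the other factorisations can be rejected without reference to another scheme, since their results are not partition functions. This strengthens Evans's finding that the extra terms are regularisation artifacts. It also shows that, for these systems, the comparison with dimensional regularisation which he thought necessary can be dispensed with.

Finally, the criterion has been proved for free fields on product space-times, and for factorisations with positive exponents. Quotients such as the form $C$, and the one-loop condensate, are evaluated by (\ref{pair}), but I do not claim the equivalence of (a), (b) and (c) for them.

\appendix

\section{Methods of calculation}

\subsection{Mode sums}\label{appsum}

Subtracting the terms with $j<j_0$ from the expansion of $g$ gives
\[
\sum_ng\,\omega^{-\sigma}=\sum_{j<j_0}g^{(j)}\zeta_\omega(\sigma+j)+\sum_nO(\omega^{-j_0})\,\omega^{-\sigma}.
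\]
The last sum is holomorphic for ${\rm Re}\,\sigma>d-j_0$. This gives the continuation and (\ref{trdef}).

For (\ref{Edef}), make the same subtraction with $g=\eps\,(\eps/\omega)^{-\sigma}$. Its coefficients $g^{(j)}$ are entire in $\sigma$, and the remainder estimate is locally uniform in $\sigma$. Now $g=\eps-\sigma\eps\ln(\eps/\omega)+O(\sigma^2)$. The second term survives at $\sigma=0$ only where it multiplies a pole of $\zeta_\omega$, and the higher terms do not survive at all. This is (\ref{Eres}).

I also need $\eps$ to range over the convex combinations of finitely many mode energies. The ratios $\eps_n/\omega_n$ then lie in a fixed compact subset of the right half-plane, and this remains true for slightly complex coefficients. The estimates are uniform there. So the continued sum is holomorphic in the coefficients, and its poles in $\sigma$ stay at fixed positions.

\subsection{Feynman parameters}\label{appfeyn}

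For $f$ smooth on the simplex $u_a\geq0$, $\sum_au_a=1$, define
\begin{equation}
I_\lambda[f]=\int\prod_a\frac{u_a^{\lambda_a-1}du_a}{\Gamma(\lambda_a)}\;\delta\Bigl(1-\sum_au_a\Bigr)f(u),\qquad
\langle f\rangle=\Gamma(\Lambda)\,I_\lambda[f],
\end{equation}
where $\Lambda=\sum_a\lambda_a$. The distribution $u_+^{\lambda-1}/\Gamma(\lambda)$ is entire in $\lambda$ \cite{GS}. Use a partition of unity such that one $u_a$ stays positive on each piece, and take the others as coordinates. This shows that $I_\lambda$ is an entire family of distributions. The standard identities
\begin{equation}\label{feyn}
\prod_az_a^{-\lambda_a}=\Bigl\langle\Bigl(\sum_au_az_a\Bigr)^{-\Lambda}\Bigr\rangle\quad({\rm Re}\,z_a>0),\qquad
\langle u_a\rangle=\frac{\lambda_a}{\Lambda}
\end{equation}
therefore extend from positive $\lambda_a$ by continuation.

Put $\lambda_a=sx_a$, at first with $s$ and all $x_a$ positive. Then $\langle\cdot\rangle$ is a probability average, and
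\[
\langle u_a(1-u_a)\rangle=\frac{\lambda_a(\Lambda-\lambda_a)}{\Lambda(\Lambda+1)}\to0\qquad(s\to0).
\]
The measure concentrates on the vertices $e_a$, with masses $x_a/x$ by (\ref{feyn}). This fixes the value and the gradient of the entire function $I_\lambda[f]$ at the origin:
\[
I_\lambda[f]=\sum_a\lambda_af(e_a)+O(|\lambda|^2).
\]
It follows that for real $x_a$ of either sign, with $x>0$, the average is holomorphic at $s=0$ and
\begin{equation}\label{vertex}
\langle f\rangle=\sum_a\frac{x_a}{x}f(e_a)+O(s).
\end{equation}
By (\ref{feyn}), the $O(s)$ term is absent when $f$ is affine in $u$.

\subsection{The pair formula}\label{apppair}

Introduce one set of Feynman parameters for the forward factors and another for the backward ones. Put $U=\sum_au_a\eps_a$, $U'=\sum_bv_b\eps'_b$ and $\sigma=(x+y)s$. For large real $s$,
\begin{equation}
\zeta_P(s)=M^\sigma\Bigl\langle\sum_{n,k}(U+ik)^{-xs}(U'-ik)^{-ys}\Bigr\rangle,
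\end{equation}
where both averages are taken. The summand is $O((\omega+|k|)^{-\sigma})$ uniformly in a complex neighbourhood of the simplices, which justifies taking the sum inside.

Use $z^{-\lambda}=\Gamma(\lambda)^{-1}\int_0^\infty t^{\lambda-1}e^{-tz}dt$ for both powers. The summand becomes $\int d\tau\,e^{-ik\tau}G(\tau)$, where for $\tau\geq0$
\begin{equation}\label{G}
G(\tau)=\frac{e^{-\tau U}}{\Gamma(xs)\Gamma(ys)}\int_0^\infty dt\;t^{ys-1}(t+\tau)^{xs-1}e^{-t(U+U')}.
\end{equation}
For $\tau<0$, replace $\tau$ by $|\tau|$ and exchange $(U,x)$ with $(U',y)$. At large $s$ the function $G$ is continuous and decays exponentially, so Poisson summation turns the sum over $k$ into $\beta\sum_{l\in\mathbb Z}G(l\beta)$.

Consider first $l>0$. An integration by parts gives
\[
G(\tau)=-\frac{e^{-\tau U}}{\Gamma(xs)\Gamma(1+ys)}\int_0^\infty dt\;t^{ys}\,\partial_t\bigl[(t+\tau)^{xs-1}e^{-t(U+U')}\bigr].
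\]
This is holomorphic for ${\rm Re}\,s>-1/y$. The factor $e^{-l\beta U}$ makes the sums over $l$ and $n$ converge locally uniformly. Near $s=0$,
\[
\beta G(l\beta)=xs\,\frac{e^{-l\beta U}}{l}+O(s^2).
\]
After summing and using (\ref{vertex}), these terms contribute $\sum_ax_a\sum_n\ln(1-e^{-\beta\eps_a})$ to $-\zeta_P'(0)$. The terms with $l<0$ give the backward sum in the same way.

For $l=0$, (\ref{G}) gives
\[
G(0)=\frac{\Gamma(\sigma-1)}{\Gamma(xs)\Gamma(ys)}\,(2W)^{1-\sigma},\qquad W=\frac{U+U'}2 .
\]
With $\bar M=eM/2$, its contribution to $\zeta_P(s)$ is
\begin{equation}\label{zero}
-\frac{2\beta xy\,s}{x+y}
\left[\frac{e^{-\sigma}}{1-\sigma}\,\frac{\Gamma(1+\sigma)}{\Gamma(1+xs)\Gamma(1+ys)}\right]
\Bigl\langle\sum_nW(W/\bar M)^{-\sigma}\Bigr\rangle .
\end{equation}
The square bracket is $1+O(s^2)$. By appendix \ref{appsum}, the average continues to
\[
\frac{\langle\res W\rangle}{\sigma}+\langle\cE(W)\rangle+O(s).
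\]
The pole could turn the $O(s)$ term of (\ref{vertex}) into a finite contribution. However, $\res W$ is affine in $u$ and $v$, so $\langle\res W\rangle$ does not depend on $s$ at all. The pole therefore contributes to $\zeta_P(0)$ but not to $\zeta_P'(0)$. What is left in $-\zeta_P'(0)$ is
\[
\frac{2\beta xy}{x+y}\sum_{a,b}\frac{x_a}{x}\,\frac{y_b}{y}\;\cE\Bigl(\frac{\eps_a+\eps'_b}2\Bigr),
\]
which is the last term of (\ref{pair}).

If there are no backward factors, $G(\tau)=\tau^{xs-1}e^{-\tau U}/\Gamma(xs)$ for $\tau>0$, and at large $s$ it vanishes for $\tau\leq0$. Only the $l>0$ terms remain, with the same expansion as before. The case with no forward factors is its mirror image.

\subsection{Non-commuting products}\label{appnc}

The operators of section \ref{secnc} are elliptic and invertible on the closed manifold $S^1\times\Sigma$, with positive leading symbols. The choice of spectral cut affects $\ln\det$ only by multiples of $2\pi i$. For such an operator $Q$ and a classical pseudo-differential operator $B$, let $\tr^QB$ be the finite part of $\Tr(BQ^{-s})$ at $s=0$. I use three standard facts \cite{KV,CDP}. With a dot for a parameter derivative and $S$ invertible and elliptic,
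\begin{gather}
(\ln\det Q)^{\textstyle\cdot}=\tr^Q(\dot QQ^{-1}),\qquad
\tr^Q(SBS^{-1})=\tr^{S^{-1}QS}B,\\
\tr^QB-\tr^{Q'}B=-\Res\Bigl[B\Bigl(\frac{\ln Q}{{\rm ord}\,Q}-\frac{\ln Q'}{{\rm ord}\,Q'}\Bigr)\Bigr].
\end{gather}
Here $\Res$ is the Wodzicki residue, that is $(2\pi)^{-D}$ times the integral of the degree $-D$ part of the symbol over the unit cosphere bundle. It is invariant under conjugation.

Let $\mathcal A$ be the square bracket in (\ref{nc}), and let $P_i=K_i\cdots K_NK_1\cdots K_{i-1}$. Differentiate the product, and apply the second fact with $S=K_1\cdots K_{i-1}$ to the $i$th term. The result is
\begin{equation}\label{var}
\dot{\mathcal A}=-\sum_i\Res\Bigl[\dot K_iK_i^{-1}\Bigl(\frac{\ln P_i}{2N}-\frac{\ln K_i}{2}\Bigr)\Bigr].
\end{equation}
The symbols depend on neither the Euclidean time $\tau$ nor $\beta$, so $\dot{\mathcal A}$ is proportional to $\beta$. One can deform $\mu$ to zero and then each $\omega_i^2$ linearly to $\omega_1^2$, keeping all the $K_i$ invertible. At the end $\mathcal A=0$. This gives the form (\ref{nc}).

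Now let the dot be $\partial/\partial\mu$. Give weight one to $\mu$ and to each derivative of a coefficient. Give weights one and two to the coefficients of the first and zeroth order terms of $\omega_i^2$. In the symbol calculus for products, resolvents and logarithms \cite{Se}, the term $j$ degrees below the leading one is a polynomial of weight $j$ in these quantities. The operator in (\ref{var}) has nominal order $-1$, so its residue density has weight $D-1$. Hence $\Pi$ is a polynomial of degree at most $D$.

The $\mu^{D-1}$ term of the density has no weight left for derivatives or potentials. It is therefore a universal multiple of the volume element, and can be found on a flat torus with all $\omega_i=\omega$. There (\ref{pair}) gives
\[
\Pi(\mu)=\frac1N\sum_{i,j}\cE\bigl(\omega-(q_i-q_j)\mu/2\bigr)-N\cE(\omega),
\]
and (\ref{shift}) then yields (\ref{nctop}).

Suppose finally that all the $q_i$ equal $q$. If $q=0$ there is no $\mu$ dependence. Otherwise the shift $\mu\to\mu+2\pi i/(q\beta)$ conjugates every $K_i$ by $e^{2\pi i\tau/\beta}$. The right side of (\ref{var}) is then a periodic polynomial in $\mu$, and so a constant. Reflection of $\tau$ shows that $\mathcal A$ is even in $\mu$, so this constant is zero.

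\end{document}
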